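# Heavy-traffic limits of α-fair bandwidth sharing for every α

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kelly, Lee and Williams proved that the workload of a bandwidth-sharing network with local traffic converges in heavy traffic to a reflecting Brownian motion when α = 1. They conjectured the same limit for every weighted α-fair policy. We settle the conjecture for networks with local traffic. It is true for every α > 1. For α < 1 it is true when the initial law does not charge an explicit set of cusp points, in particular when the network starts empty. This restriction cannot be dropped: for every α < 1 we give a network for which the limit process is not unique from a cusp and the workloads fail to converge.

## 1. Introduction

### The model and the conjecture

We use the model of [7]. There are $d$ resources with capacities $\bar C_j>0$, and finitely many routes $i$. The 0–1 incidence matrix $A$ has rank $d$ and nonzero columns $A_i$. The network has *local traffic* if every unit vector $e_j$ is a column of $A$.

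In the $r$th system, documents arrive on route $i$ at Poisson rate $\nu_i^r$ and have exponential sizes with mean $1/\mu_i^r$. In state $n$, the bandwidth vector $\Lambda(n)$ maximizes $\sum_i\kappa_in_i^\alpha\Lambda_i^{1-\alpha}/(1-\alpha)$, or $\sum_i\kappa_in_i\log\Lambda_i$ if $\alpha=1$. The constraints are $A\Lambda\le\bar C$, and $\Lambda_i=0$ when $n_i=0$. If $N^r$ is the flow count process, put
$$\hat N^r(t)=N^r(r^2t)/r,\qquad \hat W^r=\sum_iA_i\hat N_i^r/\mu_i^r .$$
Heavy traffic means that $\nu^r\to\nu>0$, $\mu^r\to\mu>0$ and $r(A\rho^r-\bar C)\to\theta$, where $\rho_i^r=\nu_i^r/\mu_i^r\to\rho_i$.

Put $p=1/\alpha$. The invariant manifold $\mathcal M$ consists of the states $n_i=\rho_i(A_i\cdot q/\kappa_i)^p$ with $q\in\mathbb R_+^d$. Such a state has workload
$$\Psi(q)=\sum_ib_i(A_i\cdot q)^pA_i,\qquad b_i=\rho_i/(\mu_i\kappa_i^p).$$
The lifting map $\Delta:\mathbb R^d_+\to\mathcal M$ of [7] is continuous and sends $\Psi(q)$ back to this state. The workload cone is $D=\Psi(\mathbb R_+^d)$, with faces $F_j=\Psi(\{q\ge0:q_j=0\})$. Our standing hypothesis is:

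**(H)** Heavy traffic holds, $\hat W^r(0)$ converges in law to a distribution $\eta$ on $D$, and $\hat N^r(0)-\Delta(\hat W^r(0))\to0$ in probability.

An *SRBM* is a continuous adapted process $W=W_0+X+U$ with values in $D$. Here $X$ is a Brownian motion of the filtration, with drift $\theta$ and covariance $\Gamma$. Each $U_j$ is continuous and nondecreasing, starts at zero, and increases only when $W\in F_j$. For the network, $\Gamma=2\sum_i\nu_i\mu_i^{-2}A_iA_i^\top$.

Conjecture 5.1 of [7] states that, under (H), $\hat W^r$ converges in law to an SRBM.

### Previous results

For $\alpha=1$ the cone is polyhedral and uniqueness follows from Dai and Williams [6]. In that case the conjecture was proved with local traffic in [7, Theorem 5.2], and without it by Ye and Yao [14]. Vlasiou, Zhang and Zwart [13] treated phase-type sizes under proportional fairness.

For $\alpha\ne1$, the following was known.

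- The paper [7] proves multiplicative state space collapse, and notes that its convergence proof extends to two resources.
- Shah, Tsitsiklis and Zhong [9] proved full state space collapse for $\alpha\ge1$.
- Costantini [3] gave sufficient conditions for uniqueness in piecewise $C^2$ cones. She verified them for a linear network with $\alpha\ge2$ and restricted parameters. That paper does not prove convergence, and it records the conjecture as open.

### New results

At $w=\Psi(q)$, call route $i$ *empty* if $A_i\cdot q=0$, and *busy* otherwise. The *dominant* routes are the empty ones if $\alpha>1$, and the busy ones if $\alpha<1$. Call $w$ a *cusp* if the columns of the dominant routes have rank less than the number of resources those routes use. Let $Z$ be the set of cusps, with $Z=\varnothing$ for $\alpha=1$.

The set $Z$ lies in the faces of $D$ and does not contain $0$. It is empty if $\alpha>1$ and there is local traffic.

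**Theorem 1.** Assume (H), for any network and any $\alpha>0$. Then $\hat N^r-\Delta(\hat W^r)\to0$ locally uniformly in probability, $(\hat W^r)$ is $C$-tight, and every limit point is an SRBM with initial law $\eta$.

**Theorem 2.** Suppose that $\alpha\ge1$, or that $\alpha<1$ and there is local traffic. Almost surely, an SRBM does not visit $Z$ at any positive time. If $\eta(Z)=0$, the SRBM $W$ with initial law $\eta$ is unique in law, and under (H),
$$(\hat W^r,\hat N^r)\Rightarrow(W,\Delta(W)).$$

**Theorem 3.** For every $\alpha\in(0,1)$ there are a network with local traffic and $\nu_i=\mu_i=\kappa_i=1$, and a cusp $w^*$, such that the SRBM started at $w^*$ is not unique in law. There are initial states satisfying (H) with $\eta=\delta_{w^*}$ for which $\hat W^r$ does not converge in law.

Thus the conjecture holds for all networks with local traffic and all initial laws **if and only if $\alpha\ge1$**. For such networks started empty, it holds for every $\alpha$. Without local traffic, we prove only Theorem 1 when $\alpha<1$ or $\eta(Z)>0$.

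### Method

The main difficulty is uniqueness along curved edges of any codimension, which the process may hit. We show that it makes at most about $\varepsilon^{-\beta}$ excursions of size $\varepsilon$ from an edge. We also show that resolvents are Hölder continuous at the edge with an exponent larger than $\beta$. The time spent near the edge then has a vanishing effect.

Several ingredients have known antecedents. Lemma 1 is a variant of the bound on scaled projections due to Dikin, Stewart [11] and Todd. The ratio estimate in Lemma 5 follows an idea of [1, 8, 5], and [5] also proves the analogue of $\beta<1$ for smooth cones. Lemma 8 uses the compactness method of [2, 10].

Constants $c,C>0$ may change from line to line.

## 2. Towers

We need a class of cones that is closed under passing to tangent cones. For $B\subset\{1,\dots,d\}$, regard $\mathbb R^B$ as a coordinate subspace of $\mathbb R^d$.

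A *tower* consists of an ordered partition of $\{1,\dots,d\}$ into blocks, an exponent $p>0$ for each block, and finitely many pairs $(a_i,c_i)$ of vectors, each attached to a block. For every block $B$, with exponent $p$, we require:

- **(T1)** The $a_i$ attached to $B$ are nonzero and span $\mathbb R^B$. Each $c_i-a_i$ is supported on the blocks after $B$.
- **(T2)** If $p\ne1$, these $a_i$ are nonnegative.
- **(T3)** If $p>1$, each $e_j$ with $j\in B$ is a multiple of some $a_i$.

Write $p_i$ for the exponent of the block of $i$, and put
$$n_i(q)=(a_i\cdot q)^{p_i},\qquad\Psi(q)=\sum_in_i(q)c_i\qquad(q\ge0).$$
Define $D$, $F_j$ and SRBMs as before, with any positive definite $\Gamma$.

A network gives a single block, with $a_i=c_i=b_i^{1/(p+1)}A_i$. Condition (T3) is not used before Section 4, so Sections 2 and 3 apply to every network.

**Lemma 1.** There is a constant $C$ with the following property. Suppose $\xi,u\in\mathbb R^d$ and $m=(m_i)$ satisfy $\operatorname{sgn}m_i=\operatorname{sgn}(a_i\cdot\xi)$ for all $i$, and $u_j\xi_j\ge0$ for all $j$. Then
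$$|m|+|u|\le C\Big|\sum_im_ic_i+u\Big|.$$

*Proof.* Otherwise take a sequence with $|m|+|u|=1$ along which $\sum m_ic_i+u\to0$. Pass to a subsequence on which the signs of all $a_i\cdot\xi$ and $\xi_j$ are constant and $(m,u)$ converges. Fix one $\xi$ from this subsequence.

The limit satisfies $\sum m_ic_i+u=0$, $m_i(a_i\cdot\xi)\ge0$ and $u_j\xi_j\ge0$. Also $m_i=0$ whenever $a_i\cdot\xi=0$. Restrict the equation to the first block and take its scalar product with $\xi$. All terms are nonnegative, so the $m_i$ of that block vanish. Hence $u$ vanishes on that block. Repeating this on successive blocks gives $(m,u)=0$, a contradiction. ∎

Taking $\xi=q-q'$ and $m=n(q)-n(q')$ gives
$$|n(q)-n(q')|+|u|\le C|\Psi(q)-\Psi(q')+u|\quad\text{if }u_j(q_j-q_j')\ge0\text{ for all }j.\tag{1}$$
In particular, $\Psi$ is a homeomorphism onto the closed set $D$. Write $Q=\Psi^{-1}$ and $D^\circ=\Psi((0,\infty)^d)$. Scaling each block separately shows that $D$, $D^\circ$ and $F_j$ are cones.

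**Strata.** Fix $w^*=\Psi(q^*)$. Let $S=\{j:q_j^*=0\}$ be its *zero set*, and let $T$ be the complement of $S$. Call $i$ *singular* if $p_i\ne1$ and $a_i\cdot q^*=0$, and *regular* otherwise. Let $J$ be the Jacobian at $q^*$ of $\sum_{i\text{ regular}}n_i(q)c_i$.

The matrix $J$ is block lower triangular. Each diagonal block is a positive combination of the matrices $a_ia_i^\top$ of its regular vectors. Singular $a_i$ vanish on $T$, so (T1) implies that $J_{TT}$ is invertible.

It follows that the connected set $D^\circ$ is open. It also follows that, near $w^*$, the stratum $\Sigma=\{w\in D:Q_S(w)=0\}$ is a smooth graph $w_S=g(w_T)$. Put
$$y(w)=w_S-g(w_T),\qquad \Pi x=x_S-J_{ST}J_{TT}^{-1}x_T.\tag{2}$$
Then $\Pi$ is the derivative of $y$ at $w^*$, and $\ker\Pi=J\mathbb R^T$.

**The Skorokhod problem.** A *solution* with continuous input $x$ is a path $w=x+u$ in $D$, where $u$ has the pathwise properties required of $U$.

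Consider a sequence $w^k=x^k+u^k$, with $x^k$ càdlàg and $u^k$ continuous, nondecreasing and initially zero. Call it *asymptotically admissible* if the following holds along every subsequence. Whenever $w^k(t_k)\to w$, we have $w\in D$; and if in addition $t_k\in\operatorname{supp}du_j^k$ for all $k$, we have $w\in F_j$.

**Lemma 2.**

(a) Every solution satisfies $\sup_{[0,t]}|w|\le C\sup_{[0,t]}|x|$.

(b) Suppose a sequence on $[0,t]$ is asymptotically admissible and $x^k$ converges uniformly to a continuous $x$. Then a subsequence of $w^k$ converges uniformly to a solution with input $x$.

*Proof.* We first prove a claim. For an asymptotically admissible sequence, there are no intervals $[s_k,t_k]$ such that $w^k(s_k)$ is bounded, the oscillation of $x^k$ on them tends to zero, and $|u^k|_1$ increases on them by a fixed amount.

Suppose there were. Parametrize by the increase of $|u^k|_1$ and pass to a limit. We obtain a nonconstant Lipschitz path $w(s)=w(0)+u(s)$ in $D$, with $u$ nondecreasing and $Q_j(w)u_j'=0$ almost everywhere.

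On the first block $B$, we have $w_B=\nabla\Phi(Q_B(w))$, where
$$\Phi(q)=\frac1{p+1}\sum_{i\text{ attached to }B}|a_i\cdot q|^{p+1},\qquad q\in\mathbb R^B.$$
The function $\Phi$ is $C^1$, strictly convex and superlinear. Its convex conjugate $V$ is therefore $C^1$ and strictly convex, and $\nabla V(w_B)=Q_B(w)$. Thus $V(w_B(s))$ is constant. If $u_B(s)\ne0$, however, then
$$V(w_B(s))>V(w_B(0))+Q_B(w(0))\cdot u_B(s)\ge V(w_B(0)).$$
So $u_B=0$, and $Q_B(w)$ is constant. The same argument now applies to each later block in turn. This gives $u=0$ and proves the claim.

If (a) failed, scaling would give solutions with $|u^k(t_k)|_1=1$ and $\sup_{[0,t_k]}|x^k|\to0$, contrary to the claim.

For (b), stop all paths when $|u^k|_1$ reaches $K$. By the claim, the stopped $u^k$ are equicontinuous. Any limit is a solution whose input is a stopped version of $x$. By (a), if $K$ is large, the level $K$ is not reached for large $k$. ∎

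By Skorokhod representation, Lemma 2(b) also applies in law. Random asymptotically admissible sequences with $C$-tight inputs are $C$-tight, and their limit points solve the Skorokhod problem. In each application below, the martingale property of the input passes to the limit by uniform integrability.

We record three properties of SRBMs in a tower.

**(S1) Existence and compactness.** The laws of SRBMs started in a compact set form a compact set, by Lemma 2(b).

For existence, let $w\in D$ and $x\in\mathbb R^d$. There are $q,u\ge0$ with $\Psi(q)=w+x+u$ and $q\cdot u=0$. Indeed, block by block, these are the optimality conditions for minimizing $\Phi$ minus a linear function over $\mathbb R_+^B$. By (1), $|u|\le C|x|$. Apply this step to the increments of $X$ on a grid, spreading each push linearly over the next grid interval. As the mesh tends to zero, the resulting adapted sequence is asymptotically admissible. So SRBMs exist from every point.

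**(S2) No time on the boundary.** Almost surely, $W_t\in D^\circ$ for almost every $t$. Indeed, $D\setminus D^\circ$ is covered by countably many local zero sets of smooth functions $f$ with $\nabla f\ne0$. The occupation formula for $f(W)$ shows that $W$ spends zero time in each of them.

Consequently $X=\int1_{D^\circ}(W)\,dW$, so the law of $W$ determines the law of $(W,X)$.

**(S3) Conditioning and selection.** Conditionally on the past at a finite stopping time, the shifted process is an SRBM. The sets of SRBM laws are also convex and closed under measurable concatenation. Together with (S1), these are the hypotheses of Krylov's selection theorem [12, §12.2]. It provides a measurable strong Markov family $(\mathbb P_w)_{w\in D}$ of SRBM laws.

We fix such a family and write $\mathbb E_w$ for its expectations. Symbols without a subscript refer to an arbitrary SRBM.

## 3. Proof of Theorem 1

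We use the following facts from [7].

**(K1)** (Proposition 2.1 and Theorem 4.1.) The map $\Lambda$ is homogeneous of degree zero. If $n_i>0$, then $\Lambda_i$ is continuous at $n$, and it equals $\rho_i$ there if $n\in\mathcal M$. Each $n$ has a price vector $\pi\ge0$, vanishing at unsaturated resources, such that $\Lambda_i(n)=n_i(\kappa_i/A_i\cdot\pi)^p$ whenever $n_i>0$.

**(K2)** (Theorem 5.1.) Fix $t$ and put $K_r=1\vee\sup_{[0,t]}|\hat N^r|$. Then $K_r^{-1}\sup_{[0,t]}|\hat N^r-\Delta(\hat W^r)|\to0$ in probability.

**(K3)** We have $\hat W^r=\hat W^r(0)+\hat X^r+\hat U^r$, where
$$\hat U^r(t)=r\int_0^t\big(\bar C-A\Lambda(\hat N^r(s))\big)\,ds .$$
The sequence $\hat X^r$ is $C$-tight. The process $\hat X^r(t)-r(A\rho^r-\bar C)t$ is a martingale in the filtration of $\hat N^r$, uniformly integrable in $r$ for each $t$. If $\hat N^r/r\Rightarrow0$, then $\hat X^r$ converges to Brownian motion with parameters $(\theta,\Gamma)$. These statements are Lemma 7.4 and the third and fourth parts of the proof of Theorem 5.2 in [7]. Those arguments use neither $\alpha=1$ nor local traffic.

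We first show that prices are continuous at invariant states (compare [14] for $\alpha=1$). Let $n^k\to n\in\mathcal M$, let $q$ be the parameter of $n$, and let $\pi^k$ be prices at $n^k$. For busy routes, (K1) gives $A_i\cdot\pi^k\to A_i\cdot q$.

Now let $l$ be a resource on an empty route, and suppose $\pi_l^k\ge c>0$ along a subsequence. Then $l$ is saturated, while $\Lambda_i(n^k)\to0$ for each empty route through $l$. Hence
$$\bar C_l=\sum_{i\text{ busy}}A_{li}\rho_i<(A\rho)_l=\bar C_l,$$
which is absurd. So $A_i\cdot\pi^k\to0=A_i\cdot q$ for empty routes as well. Since $A$ has rank $d$, we get $\pi^k\to q$. In particular,
$$q_j>0\quad\Longrightarrow\quad j\text{ is saturated at }n^k\text{ for all large }k.\tag{3}$$

Pass to a subsequence and use Skorokhod representation. We may assume that $\hat W^r(0)+\hat X^r$ converges locally uniformly to a continuous path, and that (K2) holds for all integer $t$, almost surely.

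By (K2), (3) and homogeneity, the decomposition in (K3), divided by $K_r$, is asymptotically admissible on $[0,t]$. The jumps of $\hat N^r$ have size $1/r$ and do not affect this. If $K_r\to\infty$ along a subsequence, Lemma 2 gives $\hat W^r/K_r\to0$ uniformly along it. This is impossible, because $|\hat N^r|\le C|\hat W^r|$.

Thus $K_r$ is almost surely bounded. Now (K2) gives state space collapse, Lemma 2(b) gives $C$-tightness and the pathwise conditions on the limit, and (K3) identifies $X$. ∎

## 4. Local geometry

In Sections 4–6 the drift is zero, until the final paragraph of Section 6.

In a block with $p<1$, call the singular vectors $a_i$ *dominant*. In a block with $p>1$, call the regular ones dominant. A point is a *cusp* if, in some block, the span of the dominant vectors is not a coordinate subspace. This agrees with Section 1 and depends only on the zero set. Again $Z$ denotes the set of cusps, and $0\notin Z$.

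**Lemma 3.** For every SRBM, almost surely $W_t\notin Z$ for all $t>0$.

*Proof.* **The cone is thin near a cusp.** Let $w^*\in Z$, and let $B$ be a block responsible for this, with exponent $p$. Some $j$ in the support of a dominant vector has $e_j$ outside the span of the dominant vectors. So there is $v\in\mathbb R^B$, orthogonal to them, with $v_j=1$.

Put $\delta=|1-1/p|$. We claim that for small $r$, all $w=\Psi(q)$ and $w'=\Psi(q')$ within distance $r$ of $w^*$ satisfy
$$|w_j-w_j'|\le C|(w-w')_{-j}|+Cr^{1+\delta},\tag{4}$$
where the subscript $-j$ omits coordinate $j$.

Write $n_i(q)-n_i(q')=s_i\,a_i\cdot(q-q')$ with $s_i>0$. If both sides vanish, take $s_i$ as small as needed. By (1), $n(q)$ and $n(q')$ are within $Cr$ of $n(q^*)$.

- If $p<1$, a singular vector uses $j$, so $q_j,q_j'=O(r^{1/p})$. The regular $i$ in $B$ have $s_i=O(1)$.
- If $p>1$, (T3) gives $q_l-q_l^*=O(r)$ for $l\in T\cap B$. A nonnegative regular vector uses $j$, so $q_j-q_j^*=O(r)$ too. The same holds for $q'$. The singular $i$ in $B$ have $s_i=O(r^{1-1/p})$.

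In both cases, $s_i|q_j-q_j'|=O(r^{1+\delta})$ whenever $a_i\cdot v\ne0$.

Set $\xi=q-q'-(q_j-q_j')v$ and $m_i=s_i\,a_i\cdot\xi$. Then $\xi_j=0$ and $\sum m_ic_i=w-w'+O(r^{1+\delta})$. Lemma 1, with $u=-(\sum m_ic_i)_je_j$, gives (4).

**A property of the Brownian path.** Write $X(I)$ for the increment over an interval $I$. Call $I$ *good* if
$$X_j(I)\ge|I|^{1/2}+C|X_{-j}(I)|,$$
with $C$ from (4). The probability of this event is positive and does not depend on $I$.

Let $h=2^{-n}$. Divide each dyadic interval of length $h$ in $[0,n]$ into $M=\lceil h^{-\delta/2}\rceil$ equal parts. By Hoeffding's inequality and Borel–Cantelli, for all large $n$, each such interval has at least $cM$ good parts. Almost surely this holds simultaneously for all $j$, all integers $C$, and the finitely many values of $\delta$.

**Conclusion.** Suppose $W_t=w^*$ with $t>0$. For $s<t$ close to $t$, the vector $u=U_t-U_s$ is nonnegative and supported on $S$. So (1) gives
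$$|W_s-w^*|+|U_t-U_s|\le C|X_t-X_s|.$$
Choose $\epsilon>0$ with $\epsilon(1+\delta)<\delta/4$. By Hölder continuity of $X$, for small $h$ the left side is at most $r=h^{1/2-\epsilon}$ on $[t-2h,t]$.

This interval contains a dyadic interval of length $h$. Since $r^{1+\delta}=o((h/M)^{1/2})$, inequality (4) forces $|U(I)|\ge c(h/M)^{1/2}$ on each good part $I$. Summing gives $r\ge c(hM)^{1/2}\ge ch^{1/2-\delta/4}$, which is false for small $h$. ∎

At every other boundary point, the tangent cone is the product of a tower and a linear space.

**Lemma 4.** Let $w^*\notin Z$ have zero set $S\ne\varnothing$. There is a tower in $\mathbb R^S$, with cone $\tilde D$ and faces $\tilde F_j$, such that the following hold. Let $w_m\in\Sigma$, $w_m\to w^*$ and $r_m\to0$, and put $D_m=(D-w_m)/r_m$.

(a) If $x_m\in D_m$ and $x_m\to x$, then $\Pi x\in\tilde D$. If every $x_m$ is on face $j$, then $j\in S$ and $\Pi x\in\tilde F_j$.

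(b) Each compact subset of $\Pi^{-1}\tilde D^\circ$ lies in $(D^\circ-w_m)/r_m$ for large $m$.

(c) Let $W^m$ be SRBMs with $(W_0^m-w_m)/r_m\to x$. Along a subsequence, $(W^m_{r_m^2t}-w_m)/r_m$ converges in law to $W^\infty=x+X+U$. Here $X$ is a Brownian motion of the filtration with covariance $\Gamma$, $U_T=0$, and $\Pi W^\infty$ is an SRBM in $\tilde D$ driven by $\Pi X$.

*Proof.* **Construction.** In each block $B$, split $S\cap B$ into sets $P_B$ and $L_B$ as follows.

- If $p<1$, $P_B$ is the union of the supports of the singular vectors.
- If $p>1$, $P_B$ consists of the coordinates in $B$ used by no regular vector.
- If $p=1$, $P_B$ is empty.

Let $P$ and $L$ be the unions of these sets over all blocks, and define
$$\tilde\Psi(q)=\Pi Jq_L+\sum_{i\text{ singular}}(a_i\cdot q_P)^{p_i}\,\Pi c_i,\qquad q\in\mathbb R_+^S.$$

We check that this is a tower. Replace $B$ by the ordered pair $(L_B,P_B)$ if $p\le1$, and by $(P_B,L_B)$ if $p>1$, omitting empty sets. Give $L_B$ exponent $1$ and $P_B$ exponent $p$.

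The regular vectors of $B$, restricted to $B\setminus P_B$, span $\mathbb R^{B\setminus P_B}$. For $p\le1$ this follows from (T1), and for $p>1$ from $w^*\notin Z$. Hence $H=(\Pi J)_{L_BL_B}$ is a Schur complement of a symmetric positive definite matrix. Attach to $L_B$ the pairs $(a,\Pi JH^{-1}a)$, where $a$ runs over the columns of $H^{1/2}$.

Attach to $P_B$ the pairs $((a_i)_{P_B},\Pi c_i)$, for singular $i$ with $(a_i)_{P_B}\ne0$. These restrictions span $\mathbb R^{P_B}$. For $p<1$ this is because $w^*\notin Z$. For $p>1$ it follows from (T3), which they inherit.

By block triangularity, the new second vectors vanish on the blocks before $B$, and $\Pi c_i$ agrees with $a_i$ on $S\cap B$ for singular $i$. If $p<1$, singular vectors vanish on $L_B$. If $p>1$, regular vectors vanish on $P_B$, so $(\Pi J)_{P_BL_B}=0$. This verifies (T1)–(T3).

**(a)** Put $\xi=Q(w_m+r_mx_m)-Q(w_m)$. By (1), $a_i\cdot\xi=O(r_m)$ for regular $i$, and $a_i\cdot\xi=O(r_m^{1/p_i})$ for singular $i$. The spanning properties above and (T1) give
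$$\xi_j=O(r_m^{1/p})\quad(j\in P_B),\qquad\xi_j=O(r_m)\quad(j\in B\setminus P_B).$$
Divide each coordinate by its scale and pass to a limit $q$, for which $q_S\ge0$.

If $p<1$, singular terms depend only on $\xi_{P_B}$, which contributes $o(r_m)$ to the regular terms. If $p>1$, regular terms do not depend on $\xi_{P_B}$, and $\xi_{L_B}=o(r_m^{1/p})$ is negligible in the singular terms. Therefore
$$x=Jq_{L\cup T}+\sum_{i\text{ singular}}(a_i\cdot q_P)^{p_i}c_i.\tag{5}$$
Thus $\Pi x=\tilde\Psi(q_S)$, which proves (a).

**(b)** Every point of $\Pi^{-1}\tilde D$ has the form (5), since $\ker\Pi=J\mathbb R^T$. The same computation shows that it is a limit of points of $D_m$. A closed ball in $\Pi^{-1}\tilde D^\circ$ therefore meets $D_m$ for large $m$, and by (a) it misses the faces. The boundary of $D_m$ lies in its faces, so (b) follows by connectedness.

**(c)** Stop $W^m$ when it leaves a fixed neighbourhood of $w^*$ in which $Q_T>0$. Until then $U_T=0$. Since $\Pi e_j=e_j$ for $j\in S$, part (a) shows that the images under $\Pi$ of the rescaled paths are asymptotically admissible. Apply Lemma 2(b). The rescaled paths stay bounded on bounded time intervals, so the stopping disappears in the limit. ∎

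## 5. Estimates at a vertex

Let $\tau_O$ be the exit time from a relatively open set $O\subset D$. Call $O$ *determinate* if, for each $w\in O\setminus Z$, all SRBMs from $w$ have the same law up to $\tau_O$. We use three standard facts.

**(D1)** A union of determinate sets is determinate. If $O$ is determinate, so is every relatively open subset of $O\cup Z$.

The first assertion is the localization argument of [12, §6.6]. Cover the union by countably many balls whose doubles lie in determinate sets, and restart at successive exit times using (S3). By Lemma 3, no restart occurs in $Z$. The second assertion also follows from Lemma 3.

**(D2)** The set $O$ is determinate if $\mathbb E\int_0^{\tau_O}e^{-\lambda t}f(W_t)\,dt$ is the same for all SRBMs from $w$, for every $w\in O\setminus Z$, $\lambda>0$ and bounded continuous $f$.

Indeed, these quantities determine the one-time laws of the killed process. Conditioning then determines its finite-dimensional laws.

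**(D3)** The mean exit time of any SRBM from a ball of radius $R$ is at most $CR^2$.

This holds because every increment of the first coordinate of $W$ is at least the corresponding increment of $X$.

Let $\sigma_R$ be the first time that $|W|\ge R$, and $\tau_0$ the hitting time of $0$.

**Lemma 5.** Consider a tower of dimension at least two in which $D\setminus\{0\}$ is determinate. There are $\beta\in[0,1)$ and $\delta>0$ with the following properties.

(a) Every SRBM from a point $w\in D$ with $0<|w|\le R$ satisfies $\mathbb P(\sigma_R<\tau_0)\ge c(|w|/R)^\beta$.

(b) Let $\varphi$ be bounded and Borel on $\{w\in D\setminus Z:|w|\le R\}$. Suppose that $|\mathbb E_w\varphi(W_\tau)-\varphi(w)|\le e$ for all such $w$ and all stopping times $\tau\le\sigma_R$. Put $\omega(r)=\sup\{|\varphi(w)-\varphi(0)|:w\in D\setminus Z,\ |w|\le r\}$. Then
$$\omega(r)\le C(r/R)^{\beta+\delta}\omega(R)+Ce\qquad(0<r\le R).$$

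*Proof.* For $w\notin Z$, put
$$H_Rf(w)=\mathbb E_w[f(W_{\sigma_R});\sigma_R<\tau_0],\qquad h_R=H_R1.$$
These functions are harmonic for the generator of $X$ on the connected open set $D^\circ\cap\{|w|<R\}$. By determinacy, they do not depend on the selection, and $h_{sR}(sw)=h_R(w)$.

Fix a unit vector $w_0\in D^\circ$, and put $\chi(R)=h_R(w_0)$ for $R\ge1$. This function is nonincreasing. It is positive because Brownian motion can follow the ray through $w_0$.

**Step 1: entering the interior.** For each $\epsilon>0$ there is a compact set $K_\epsilon\subset D^\circ\cap\{|w|<2\}$ with the following property. Every SRBM started on the unit sphere hits $K_\epsilon$ before leaving $\{1/2<|w|<2\}$ with probability at least $1-\epsilon$.

To see this, exhaust $D^\circ\cap\{|w|<2\}$ by compact sets. The events of entering their interiors before leaving the annulus are open and increasing. By (S2), their union has probability one under each law. The convergence is uniform by (S1) and Dini's argument.

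Harnack's inequality on $K_{1/2}$ now gives, for $f\ge0$, $R\ge2r$ and every SRBM started on $\{|w|=r\}$,
$$\mathbb E[f(W_{\sigma_R});\sigma_R<\tau_0]\ge c\,H_Rf(rw_0).\tag{6}$$

**Step 2: the exponent.** Harnack's inequality and positivity give $\chi(R/2)=h_R(2w_0)\le C_0\chi(R)$ for $R\ge2$. Let $\bar\chi(R)$ be the supremum of $h_R$ on the unit sphere. A path that misses $K_\epsilon$ must still cross the sphere of radius $2$ to reach radius $R$. Hence
$$\bar\chi(R)\le C_\epsilon\chi(R)+\epsilon\bar\chi(R/2)\qquad(R\ge2).$$
Take $\epsilon=1/(2C_0)$ and iterate, to get $\bar\chi\le C\chi$. With (6), this shows that $h_R(w)\asymp\chi(R/|w|)$.

The strong Markov property then gives $\chi(RR')\asymp\chi(R)\chi(R')$. By the subadditive lemma, applied in both directions, there is $\beta\ge0$ such that
$$h_R(w)\asymp(|w|/R)^\beta.\tag{7}$$
Together with (6), this proves the estimate in (a).

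**Step 3: $\beta<1$.** On the first block $B$, we have $Q_B(w_0)\cdot(w_0)_B>0$. So $w_0$ has a positive coordinate. That coordinate of $W$ is a submartingale, and stopping it at $\sigma_R\wedge\tau_0$ gives $R\chi(R)\ge c$. Thus $\beta\le1$.

The function $w\mapsto\mathbb E_w|U_{\sigma_2\wedge\tau_0}|_1$ is nonnegative and harmonic on $D^\circ\cap\{|w|<2\}$. It is not identically zero. Indeed, $-e_1\notin D$ by (1), and in dimension at least two a Brownian motion can leave $D$ before hitting $0$ or reaching radius $2$. By Step 1 and Harnack's inequality, this function is bounded below on the unit sphere outside $Z$.

Scaling and optional stopping now give
$$c\sum_{m<n}2^m\chi(2^m)\le\mathbb E_{w_0}|U_{\sigma_{2^n}\wedge\tau_0}|_1\le C\big(1+2^n\chi(2^n)\big).$$
If $\beta=1$, the left side is unbounded and the right side is bounded. Hence $\beta<1$.

**Step 4: ratios.** Let $G=H_Rf/h_R$. By the strong Markov property, the values of $G$ inside a ball about $0$ are averages of its values on the sphere.

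Suppose $m\le G\le M$ on the ball of radius $2r\le R$. Apply (6), with outer radius $2r$, to $h_R(G-m)$ and to $h_R(M-G)$, and use (7). For $|w|=r$ we obtain
$$G(w)-m\ge c\,(G(rw_0)-m),\qquad M-G(w)\ge c\,(M-G(rw_0)).$$
So halving the radius multiplies the oscillation by at most $1-c$. For some $\delta>0$, therefore,
$$\operatorname*{osc}_{0<|w|\le r}G\le C(r/R)^\delta\sup|f|.\tag{8}$$

**Step 5: proof of (b).** We may assume $\varphi(0)=0$. Taking $\tau=\sigma_R\wedge\tau_0$ gives $|\varphi-H_R\varphi|\le e$. By (7) and (8), there is a number $a$ such that
$$|\varphi-ah_R|\le e+C(r/R)^{\beta+\delta}\omega(R)\quad\text{on }\{|w|\le r\}.$$
We also have $|\mathbb E_0\varphi(W_{\sigma_r})|\le e$. By (7), it follows that $|a|(r/R)^\beta\le Ce+C(r/R)^{\beta+\delta}\omega(R)$. These two estimates prove (b). ∎

## 6. Proof of Theorem 2

**Proposition 6.** In every tower, and for every $\Gamma$, each $w^*\in D\setminus Z$ has a determinate neighbourhood.

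We use induction on the size $k$ of the zero set $S$, simultaneously for all towers.

For $k=0$ the process is locally Brownian motion. For $S=\{j\}$, inequality (1) shows that $w-te_j\notin D$ when $w\in F_j$ and $t>0$. Thus $y\ge0$ on $D$ near $w^*$, with equality exactly on $F_j$. Locally $W_T-W_T(0)=X_T$, so the one-dimensional Skorokhod formula determines $U_j$ from $X$.

Now let $k\ge2$, and assume the proposition for smaller zero sets. Put
$$O_s=\{w\in D:\ w_j-w_j^*<s\ \ (j\in S),\quad|w_j-w_j^*|<s\ \ (j\in T)\}.$$
By (1), with $u=(w^*-w)_S^+$, this set has diameter at most $Cs$. Take $O=O_s$ so small that $y$ is defined and $Q_T>0$ on its closure. By induction and (D1), $O\setminus\Sigma$ is determinate.

For $\lambda>0$ and bounded continuous $f$, let
$$\varphi(w)=\mathbb E_w\int_0^{\tau_O}e^{-\lambda t}f(W_t)\,dt.\tag{9}$$
Suppose $\tau$ is a stopping time not exceeding the exit time from a relative ball of radius $R$ contained in $O$. The strong Markov property and (D3) give
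$$|\mathbb E_w\varphi(W_\tau)-\varphi(w)|\le2\|f\|_\infty\mathbb E_w\tau\le CR^2.\tag{10}$$

**Lemma 7.** The set $O$ is determinate if there are $0\le\beta'<\gamma<1$ with these two properties.

- **(E)** For small $\varepsilon$, every SRBM from a point of $O$ with $|y|=\varepsilon$ leaves $O$ before hitting $\Sigma$ with probability at least $c\varepsilon^{\beta'}$.
- **(R)** Each function (9) satisfies $|\varphi(w)-\varphi(w')|\le C|w-w'|^\gamma$ for $w\in D\setminus Z$, uniformly for $w'$ in compact subsets of $O\cap\Sigma$.

*Proof.* Let $W$ be any SRBM from $w\in O\setminus Z$. Fix $s'<s$, let $\tau'$ be the exit time from $O_{s'}$, and put
$$Y_t=e^{-\lambda t}\varphi(W_t)+\int_0^te^{-\lambda v}f(W_v)\,dv.$$
Set $t_0=0$. Let $s_n$ be the first time from $t_{n-1}$ on at which $W\in\Sigma$, and let $t_n$ be the first time after $s_n$ at which $|y(W)|=\varepsilon$. Truncate all these times at $\tau'$.

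On $[t_{n-1},s_n]$ the process has the same conditional law as the selected process, since $O\setminus\Sigma$ is determinate. Hence $\mathbb E(Y_{s_n}-Y_{t_{n-1}})=0$.

Now condition on the past at $s_n<\tau'$, and fix $j\in S$. In each time interval $I$ of length $\varepsilon^2$, with probability at least $c$,
$$X_j(I)>2\varepsilon+\operatorname{Lip}(g)\,|X_T(I)|.$$
This event prevents $|y(W)|\le\varepsilon$ from holding throughout $I$. So $t_n-s_n$ has conditional mean at most $C\varepsilon^2$.

Since $U_T$ does not increase in $O$, the conditional mean of $|W_{t_n}-W_{s_n}|^2$ is also at most $C\varepsilon^2$. By (R), the conditional mean of $|Y_{t_n}-Y_{s_n}|$ is at most $C\varepsilon^\gamma$.

By (E), the number of $n$ with $s_n<\tau'$ has mean at most $C\varepsilon^{-\beta'}$. Since $Y$ is bounded, summing gives
$$|\mathbb EY_{\tau'}-\varphi(w)|\le C\varepsilon^{\gamma-\beta'}.$$
Letting $\varepsilon\to0$, we get $\mathbb EY_{\tau'}=\varphi(w)$.

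At time $\tau'$, either some coordinate equals $w_j^*+s'$, or some coordinate in $T$ equals $w_j^*-s'$. Comparison with the one-dimensional Brownian motion $X_j$ gives $|\varphi(W_{\tau'})|\le C(s-s')$. Letting $s'\uparrow s$ yields $\mathbb E\int_0^{\tau_O}e^{-\lambda t}f(W_t)\,dt=\varphi(w)$. Now apply (D2). ∎

### The case $T=\varnothing$

Here the tower has dimension $k$, $w^*=0$ and $y(w)=w$. By induction and (D1), Lemma 5 applies. Part (a) gives (E) with $\beta'=\beta$.

Choose $\beta<\gamma<\min(1,\beta+\delta)$. Lemma 5(b) and (10) give, for a sufficiently small fixed $\vartheta$ and all small $R$,
$$\omega(\vartheta R)\le\tfrac12\vartheta^\gamma\omega(R)+CR^2.$$
Iteration gives (R).

By Lemma 7 and (D1), **in every tower of dimension $k$ the SRBM is unique in law from each point outside the cusp set.**

### The case $T\ne\varnothing$

The tangent tower $\tilde D$ of Lemma 4 has dimension $k$. So the preceding conclusion and Lemma 5 apply to it, with covariance $\Pi\Gamma\Pi^\top$. Let $\tilde Z$ be its cusp set and $\beta,\delta$ its exponents. Fix
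$$\beta<\beta'<\gamma<\min(1,\beta+\delta).$$

**Proof of (E).** Choose $K>1$ with $c(2K)^{-\beta}>K^{-\beta'}$, where $c$ comes from Lemma 5(a). We claim that, for $w\notin\Sigma$ close to $w^*$, every SRBM from $w$ reaches $|y|=K|y(w)|$ before hitting $\Sigma$ with probability at least $K^{-\beta'}$.

If not, take counterexamples whose starting points $w$ tend to $w^*$. Apply Lemma 4(c) with centres $(g(w_T),w_T)$ and scales $|y(w)|$. The rescaled functions $y$ converge locally uniformly to $\Pi$. So the rescaled processes $y(W)$ converge to an SRBM in $\tilde D$ started on the unit sphere. The event of exceeding norm $K$ before hitting $0$ is open, and under the limit it has probability at least $c(2K)^{-\beta}$. This is a contradiction.

For $O$ small enough, applying the claim at the scales $\varepsilon,K\varepsilon,K^2\varepsilon,\dots$ proves (E).

To prove (R), we need the following estimate.

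**Lemma 8.** There is $\epsilon_0>0$ with the following property. Let $w'\in\Sigma$, $|w'-w^*|<\epsilon_0$ and $0<r<\epsilon_0$. Suppose a Borel function $\psi$ on $D$ satisfies
$$|\psi(w)|\le(1+|w-w'|/r)^\gamma\qquad\text{and}\qquad|\mathbb E_w\psi(W_\tau)-\psi(w)|\le\epsilon_0$$
for all $w$ and all stopping times $\tau$ not exceeding the exit time from the ball of radius $r/\epsilon_0$ about $w'$. Then the oscillation of $\psi$ on $\{w\in D:|w-w'|\le r\}$ is at most $1/2$.

*Proof.* Suppose there are counterexamples with $\epsilon_0=1/m$, centres $w_m$ and radii $r_m$. Rescale them to functions $\psi_m$ on $D_m$.

**The limit function.** On any closed ball in $\Pi^{-1}\tilde D^\circ$, Lemma 4(b) shows that $\psi_m$ is eventually within $1/m$ of a harmonic function. These functions are uniformly bounded on the ball. So a subsequence of $\psi_m$ converges locally uniformly on $\Pi^{-1}\tilde D^\circ$ to a continuous function $v$, with $|v(x)|\le(1+|x|)^\gamma$.

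Let $x_m\in D_m$ converge to $x$. Along a further subsequence, Lemma 4(c) gives a limit $W^\infty$ of the rescaled selected processes started at $x_m$. We claim that along it,
$$\lim_m\psi_m(x_m)=\mathbb E\,v(W_t^\infty)\quad\text{for almost every }t.\tag{11}$$

By (S2), for almost every $t$ the point $W_t^\infty$ is almost surely in $\Pi^{-1}\tilde D^\circ$. Apply the hypothesis at the minimum of $t$ and the exit time from the ball of radius $K$, and use Skorokhod representation. On $\{\sup_{[0,t]}|W^\infty|<K\}$, the stopped values converge to $v(W_t^\infty)$. On the complement, they are bounded by $(1+K)^\gamma$. By Lemma 2(a), the probability of the complement has Gaussian decay in $K$. Letting $K\to\infty$ proves (11).

In particular, $v(x)=\mathbb E\,v(W_t^\infty)$ for interior $x$ and almost every $t$. We now show that $v$ is constant.

**The function $v$ does not vary along the edge.** Use the coordinates $(\Pi x,x_T)$, and put $Y=\Pi W^\infty$. Write $X_T=G\,\Pi X+\zeta$, where $G$ is a constant matrix and $\zeta$ is a nondegenerate Brownian motion independent of $\Pi X$.

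Conditionally on the whole path $\zeta$, the process $Y$ is still an SRBM driven by $\Pi X$. By uniqueness in $\tilde D$ and (S2), the pair $(Y,\Pi X)$ is therefore independent of $\zeta$, and its law depends only on $Y_0\in\tilde D^\circ$. Thus
$$v(Y_0,z)=\mathbb E\,v\big(Y_t,\ z+G\,\Pi X_t+\zeta_t\big)\quad\text{for almost every }t.$$
Shift the Gaussian variable $\zeta_t$ by $z'-z$, and use Cauchy–Schwarz and Lemma 2(a). For fixed $Y_0,z,z'$ and almost every large $t$,
$$|v(Y_0,z)-v(Y_0,z')|\le Ct^{\gamma/2}\big(e^{C/t}-1\big)^{1/2}.$$
The right side tends to zero because $\gamma<1$. So $v$ is a function on $\tilde D^\circ$ alone.

**The function $v$ is constant.** Let $\mathcal R_\lambda$ be the resolvent of the SRBM on $\tilde D\setminus\tilde Z$. We have $\lambda\mathcal R_\lambda v=v$ on $\tilde D^\circ$ for every $\lambda>0$. Extend $v$ to $\tilde D\setminus\tilde Z$ as $\mathcal R_1v$. The extension is $O(1+|\cdot|^\gamma)$.

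Resolvents commute and do not charge the boundary, so $\lambda\mathcal R_\lambda v=v$ on all of $\tilde D\setminus\tilde Z$. For $\tau\le\sigma_R$, the strong Markov property gives
$$v(Y_0)=\mathbb E\Big[\lambda\int_0^\tau e^{-\lambda t}v(Y_t)\,dt+e^{-\lambda\tau}v(Y_\tau)\Big].$$
Letting $\lambda\to0$ shows that Lemma 5(b) applies with $e=0$. Hence $\omega(r)\le C(r/R)^{\beta+\delta}R^\gamma$ for large $R$. Since $\gamma<\beta+\delta$, the function $v$ is constant.

By (11), $\psi_m(x_m)$ tends to this constant for every bounded sequence $x_m\in D_m$. This contradicts the choice of $\psi_m$. ∎

**Proof of (R).** Take $O$ within distance $\epsilon_0$ of $w^*$. This choice does not depend on $f$ or $\lambda$.

Let $w'$ range over a compact subset of $O\cap\Sigma$, and put $\omega(r)=\sup_{|w-w'|\le r}|\varphi(w)-\varphi(w')|$. Choose $r_1<\epsilon_0$ so that the relative balls of radius $r_1/\epsilon_0$ about these points lie in $O$. For $M$ large, $\omega(R)\le MR^\gamma$ for all $R\ge r_1$.

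Suppose this bound holds for all $R\ge r$, where $r\le r_1$. By (10), Lemma 8 applies to $(\varphi-\varphi(w'))/(Mr^\gamma)$, provided $M$ was chosen large enough, independently of $r$. It gives $\omega(r)\le Mr^\gamma/2$. Hence the bound holds for all $R\ge r/2$. Induction proves (R).

Lemma 7 now completes the proof of Proposition 6. ∎

**End of the proof of Theorem 2.** Under its hypotheses, the network is a tower. For zero drift, Proposition 6, (D1) and (S2) give uniqueness of the law of $(W,X)$ from every point outside $Z$. Girsanov's theorem transfers this conclusion, and Lemma 3, to any drift $\theta$. Conditioning on $W_0$ handles any $\eta$ with $\eta(Z)=0$. Theorem 1 and continuity of $\Delta$ give the convergence. ∎

## 7. Proof of Theorem 3

Costantini and Kurtz [4] proved uniqueness from a planar cusp. Our example couples two cusps so that the process can leave them in two different stable ways.

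### The network

Let $p=1/\alpha>1$. Choose an integer $k$ with
$$(1+2/k)^p\le2,\qquad(k/4)^{p-1}\ge75.$$
The resources are $1,2,3,4,g,h$ and a set $L$ of $k$ further resources. The routes are all the singletons, together with
$$\{1,2,h\},\qquad\{3,4,g\},\qquad\{3,4,h,l\}\ \ (l\in L),\qquad\{3\}\cup L.$$
Take $\nu_i^r=\mu_i^r=\kappa_i=1$ and $\bar C=A\rho$. Then $\theta=0$ and $\Gamma=2AA^\top$.

Let $q^*=e_g+e_h$ and $w^*=\Psi(q^*)$. There are $k+4$ busy routes, and they use all $k+6$ resources, so $w^*$ is a cusp. For $q=Q(w)$, write
$$a=q_1+q_2,\qquad b=q_3+q_4,\qquad c=\sum_{l\in L}q_l.$$
In this section $c$ always has this meaning.

As in the proof of (4), $\xi=q-q^*$ is $O(|w-w^*|)$ near $w^*$. Put $z=(w-w^*)/p$. Up to errors $o(|z|)$,
$$\begin{aligned}
z_1&=z_2=a+\xi_h,& z_l&=b+\xi_h+q_l\quad(l\in L),\\
z_3&=z_4=b+\xi_g+\textstyle\sum_Lz_l,& z_g&=b+2\xi_g,\qquad z_h=\xi_h+z_1+\textstyle\sum_Lz_l.
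\end{aligned}\tag{12}$$

We consider two families of starting points, each with its own region.

| Type | Initial value of $q-q^*$ | Region |
|---|---|---|
| I | $\varepsilon(4e_1+2e_3-e_g-2e_h)$ | $G_{\rm I}=\{c<a/k\}$ |
| II | $\varepsilon(2e_1-e_h+\sum_Le_l)$ | $G_{\rm II}=\{\min_Lq_l>a/4\}$ |

In both cases, the initial values of $z_g$, $z_h$ and $z_l$ $(l\in L)$ are $o(\varepsilon)$. The initial value of $(z_1,z_3)$ is $(2\varepsilon,\varepsilon)+o(\varepsilon)$ for type I, and $(\varepsilon,0)+o(\varepsilon)$ for type II.

**Lemma 9.** There is $t_0>0$ such that, for all small $\varepsilon$, every SRBM from either starting point stays in the corresponding region on $[0,t_0]$ with probability at least $0.8$.

*Proof.* **Step 1: two identities.** We have exactly
$$Y:=W_1-W_2=q_1^p-q_2^p,\qquad\bar Y:=W_3-W_4=q_3^p-q_4^p+(q_3+c)^p.$$
The Brownian parts have variance rates $4$ and $6$. Since $q_j=0$ on the support of $dU_j$, Itô's formula gives
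$$\begin{aligned}
Y_t^2-Y_0^2&=M_t+4t-2\int_0^ta^p\,d(U_1+U_2),\\
\bar Y_t^2-\bar Y_0^2&=\bar M_t+6t-2\int_0^t(b^p-c^p)\,dU_3-2\int_0^t\big(b^p+(b+c)^p\big)\,dU_4,
\end{aligned}\tag{13}$$
where $M$ and $\bar M$ are continuous local martingales.

Put $R_t=\varepsilon+|U_t|_1+\sup_{[0,t]}|X|$. Consider only times $t\le1$ at which $R_t$ is below a small fixed constant. At such times $U_g=U_h=0$ and $|Y|+|\bar Y|\le CR_t^p$. The quadratic variations of $M$ and $\bar M$ are at most $CR_t^{2p}t$.

Since $p>1$, we can choose $\vartheta<1/2$ with
$$(p+1)\vartheta>1,\qquad(3p+1)\vartheta>p+1.$$
Represent the martingales as time-changed Brownian motions. There is a constant $C$, independent of $\varepsilon$ and of the SRBM, such that with probability at least $0.9$, at all the times considered,
$$\sup_{[0,t]}|X|\le Ct^\vartheta,\qquad\sup_{[0,t]}(|M|+|\bar M|)\le C(R_t^{2p}t)^\vartheta.$$
Call these paths *typical*. For a typical path, the first identity in (13) gives $t\le CR_t^{p+1}+C(R_t^{2p}t)^\vartheta$. By the choice of $\vartheta$, it follows that
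$$t\le CR_t^{p+1},\qquad\sup_{[0,t]}|X|=o(R_t),\qquad\sup_{[0,t]}(|M|+|\bar M|)=o(R_t^{p+1}),\tag{14}$$
uniformly as $R_t\to0$.

**Step 2: a deterministic limit.** We claim that, for some $r_0>0$, no typical path leaves its region at a time $t\le1$ with $R_t\le r_0$.

Suppose otherwise. Then there are typical paths of one type, with first exit times $t_m$, such that $r_m=R_{t_m}\to0$. Divide $W-w^*$, $q-q^*$ and $U$ by $r_m$, and divide time by $r_m^{p+1}$. Parametrize the paths by the sum of the rescaled time and the rescaled $|U|_1$. By (14), the parameter intervals are bounded. The rescaled time and the rescaled $U$ are 1-Lipschitz in this parameter.

Pass to a uniform limit on an interval $[0,s^*]$. By (12) and (14), $z_g=z_h=0$ in the limit. The functions
$$x=z_1=z_2,\qquad y=z_3=z_4,\qquad v_l=z_l\quad(l\in L)$$
are nonnegative, nondecreasing and Lipschitz. By the definition of $r_m$, they do not all vanish at $s^*$.

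Put $v=\sum_Lv_l$. Solving (12) shows that $a$, $b$ and $q_l$ also converge uniformly, with limits
$$a=2x+v,\qquad b=2(y-v),\qquad q_l=v_l+x+3v-2y\ge0.\tag{15}$$
Moreover, $v_l$ increases only where $q_l=0$.

In (13), the squares and the martingales vanish in the limit. The remaining terms give $dt=pa^p\,dx$ and $3\,dt=p\,\Omega\,dy$, where $\Omega=2b^p+(b+c)^p-c^p$. Thus
$$\Omega\,dy=3a^p\,dx.\tag{16}$$

Averaging $q_l=v_l+x+v-b\ge0$ over $l$ gives $b\le(1+1/k)a$. Since $y=b/2+v$, it follows that $a(s^*)>0$.

*Type I.* Here $c\le a/k$ throughout, with equality at $s^*$. Hence
$$\Omega\le3(1+2/k)^pa^p\le6a^p.$$
By (16), $x'\le2y'$ almost everywhere; note that $x=0$ wherever $a=0$.

Put $\phi=x+3v-2y$, so that $q_l=v_l+\phi$. At almost every point where some $v_l'>0$, we have $q_l=q_l'=0$, so $\phi'=-v_l'<0$. At almost every other point, $\phi'=x'-2y'\le0$. Thus $q_l'=\phi'\le0$ almost everywhere on $\{q_l>0\}$.

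Since $q_l(0)=0$, all the $q_l$ vanish identically. This contradicts $c(s^*)=a(s^*)/k>0$.

*Type II.* Before the exit time every $q_l$ is positive, so $v=0$. By (15), $a=2x$, $b=2y$ and $q_l=x-2y\ge x/2$, with equality at $s^*$. Therefore
$$\Omega\ge bc^{p-1}\ge2y(kx/2)^{p-1}.$$
Since $y=0$ wherever $x=0$, equation (16) gives
$$d(y^2)\le3(4/k)^{p-1}\,d(x^2)\le\tfrac1{25}\,d(x^2).$$
As $y(0)=0$, we get $y\le x/5$, and hence $q_l\ge3x/5$. This contradicts $q_l(s^*)=x(s^*)/2>0$, and the claim is proved.

**Step 3.** By (S1), there is $t_0\in(0,1]$ such that $\mathbb P(R_{t_0}\le r_0)\ge0.9$ for all these SRBMs and all small $\varepsilon$. Together with the claim, this proves the lemma. ∎

### Non-uniqueness and non-convergence

Let $E_{\rm I}$ and $E_{\rm II}$ be the closed events that the path stays in the closure of $G_{\rm I}$, respectively $G_{\rm II}$, on $[0,t_0]$. On their intersection, $ka/4\le c\le a/k$, so $a=0$ throughout. By (S2), the intersection is null for every SRBM. Hence no SRBM law gives probability at least $0.8$ to both events.

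Let $\varepsilon\to0$. By (S1) and Lemma 9, we obtain two SRBM laws from $w^*$. One gives probability at least $0.8$ to $E_{\rm I}$, and the other gives probability at least $0.8$ to $E_{\rm II}$. They are therefore different.

Finally, fix $\varepsilon$ and a type, and let $w^\varepsilon$ be the corresponding starting point. Start the $r$th network at $\lfloor r\Delta(w^\varepsilon)\rfloor$. By Theorem 1, the Prokhorov distance from the law of $\hat W^r$ to the set of SRBM laws from $w^\varepsilon$ tends to zero. This remains true, for both types, if $\varepsilon=\varepsilon_r\to0$ slowly enough.

Use type I for even $r$ and type II for odd $r$. Then (H) holds with $\eta=\delta_{w^*}$. Every limit point along even $r$ gives probability at least $0.8$ to $E_{\rm I}$, and every limit point along odd $r$ gives probability at least $0.8$ to $E_{\rm II}$. Hence $\hat W^r$ does not converge in law. ∎
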